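\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathpazo,enumitem,array}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheoremstyle{TheoremNum}{\topsep}{\topsep}{\itshape}{}{\bfseries}{.}{ }{\thmname{#1}\thmnote{ \bfseries #3}}
\theoremstyle{TheoremNum}
\newtheorem{thmn}{Theorem}
\newtheorem{thmsn}{Theorems}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Sp}{\mathrm{Sp}^{\mathbb{Q}}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fC}{\mathfrak{C}}
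\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Qpi}{\mathbb{Q}[\![\pi]\!]}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{The exact range of Sullivan models for rational parametrised spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Braunack-Mayer proved that, over a nilpotent space with finite Betti numbers, the rational parametrised spectra that are nilpotent, bounded below and of finite type are dual to certain differential graded modules over a Sullivan model. In this article we determine how far these hypotheses can be relaxed.

We show that the duality extends to all bounded below modules with degreewise finite dimensional cohomology if and only if the homology of the base commutes with limits of towers of nilpotent local systems. This condition holds for the nilpotent spaces above and for every complex with finite skeleta, whatever its fundamental group. Under the same condition, a covariant form of the equivalence needs no finiteness assumption on the spectra.

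Over a nilpotent base we describe the enlarged category by means of the completed group algebra, we remove the nilpotence condition on the spectra, and we prove that the lower bound can be dropped exactly when the higher rational homotopy of the base is finite dimensional and even. For an arbitrary connected base we characterise the largest categories on which the duality holds.
\end{abstract}
{\small\textit{Keywords:} rational homotopy theory, parametrised spectra, differential graded modules, nilpotent completion}

\tableofcontents

\section{Introduction}
In this article we determine the range of validity of Sullivan's algebraic models for rational parametrised spectra.

A spectrum parametrised by a space $X$ is a local system of spectra on $X$. These objects serve as coefficients for twisted homology theories, and they tie the stable homotopy of their fibres to the unstable homotopy of the base. The rational twisted cochains of an $X$-spectrum form a differential graded module over a Sullivan model $A$ of $X$. F\'elix, Murillo and Tanr\'e \cite{FMT} used such modules to calculate fibrewise stable maps, and Braunack-Mayer \cite{BM2} made the construction into an adjunction
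\begin{equation}\label{eqn:adj}
\fM\colon \Sp_X\rightleftarrows \D(A)^{\mathrm{op}}\colon \fP
\end{equation}
between rational $X$-spectra and the derived category of $A$.

His main theorem \cite[Theorem 4.20]{BM2} concerns a nilpotent space $X$ with finite Betti numbers. It says that \eqref{eqn:adj} restricts to an equivalence between two subcategories. On the left are the spectra whose fibrewise homotopy groups are bounded below, finite dimensional and nilpotent under the action of $\pi=\pi_1X$. On the right are the modules of \emph{finite homotopical type}, namely the bounded below modules whose minimal model has finitely many generators in each degree.

These conditions exclude very simple objects. Over the circle, the module $\Q$ that models the path fibration is not of finite homotopical type \cite[Remark 4.19]{BM2}. Some condition is unavoidable, since $\fM$ kills every spectrum with trivial homology. Let us call a spectrum or a module \emph{reflexive} if the unit or counit of \eqref{eqn:adj} is an equivalence at it. The reflexive objects form the largest subcategories on which the adjunction is an equivalence, and the problem is to identify them.

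The answer depends on the fundamental group in a way that $A$ does not record. We call $X$ \emph{linearly good} if
\[
H_i(X;\lim_n W_n)\cong\lim_n H_i(X;W_n)
\]
for all $i$ and all towers of finite dimensional nilpotent $\Q\pi$-modules. Nilpotent spaces with finite Betti numbers are linearly good, and so are all connected complexes with finite skeleta (Proposition \ref{prop:examples}). Besides the cochain functor $\fM$ we consider the covariant functor $\fC$ of twisted chains, on which $A$ acts by the cap product, and its right adjoint $\fG$. Our main result is the following.

\begin{thmn}[\ref{thm:good}]
For a connected space $X$ with Sullivan model $A$, the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $X$ is linearly good.
\item The $A$-module $\Q$ is reflexive.
\item The functors $\fC$ and $\fG$ restrict to inverse equivalences between the bounded below local $X$-spectra and all bounded above $A$-modules.
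\item The functors $\fM$ and $\fP$ restrict to inverse equivalences between the bounded below $X$-spectra with pro-nilpotent homotopy groups and finite Betti numbers, and all bounded below $A$-modules with cohomology of finite type.
\end{enumerate}
When these conditions hold, every bounded below reflexive object is among those in (iv).
\end{thmn}

\noindent Here a spectrum is \emph{local} if it receives no non-zero map from a spectrum with trivial homology, and a $\pi$-module is \emph{pro-nilpotent} if it is an inverse limit of finite dimensional nilpotent modules. The Betti numbers of a spectrum $P$ are the dimensions of the groups $H_i(X;P)$. Every bounded below nilpotent spectrum is local, so (iii) removes the finiteness condition on the fibres. The categories in (iv) contain those of \cite{BM2}, and they are strictly larger whenever $H^1(X)\neq0$.

In the original setting of \cite{BM2} we can be more explicit, and we can also settle the roles of the lower bound and of the nilpotence of the spectra. Write $\Qpi$ for the completion of $\Q\pi$ at its augmentation ideal.

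\begin{thmsn}[\ref{thm:iwasawa}, \ref{thm:unbounded} and \ref{thm:blocks}]
Let $X$ be a nilpotent space with finite Betti numbers.
\begin{enumerate}[label=(\arabic*)]
\item A bounded below $X$-spectrum is reflexive if and only if its homotopy groups are finitely generated $\Qpi$-modules.
\item All nilpotent $X$-spectra of finite type, bounded below or not, are reflexive if and only if $\bigoplus_{n\geq2}\pi_n(X)\otimes\Q$ is finite dimensional and concentrated in even degrees.
\item The category of all bounded below $X$-spectra of finite type, nilpotent or not, is dual to a restricted product of categories of modules of finite homotopical type over the algebras $A\otimes\End_\pi(\rho)$. The product is indexed by the finite dimensional simple $\Q\pi$-modules $\rho$.
\end{enumerate}
\end{thmsn}

\noindent These results rest on a characterisation of the reflexive objects over an arbitrary connected base, with no boundedness assumption (Theorem \ref{thm:criterion}). It takes a simpler form for bounded below spectra (Theorem \ref{thm:tower}), and the equivalence of \cite{BM2} itself turns out to need no hypothesis on $X$ beyond connectedness (Corollary \ref{cor:fht}). We do not know an analogue of (2) for non-nilpotent bases.

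Several earlier results are close to ours. Naef and Stoll \cite[Proposition 4.2.7]{NS} extend the theorem of \cite{BM2} equivariantly, imposing its hypotheses on a covering space; Remark \ref{rem:equivariant} relaxes those hypotheses as well. For simply connected bases, Lie and coalgebra models are given in \cite{BM1}, and the equivalences in (iii) and (iv) are forms of Koszul duality \cite{Av,Fu}. The duality of Fushimi \cite{Fu} requires both Koszul dual algebras to be degreewise finite dimensional, which fails when $H^1(X)\neq0$. For finite complexes, (iii) is an instance of the Morita theory of Dwyer and Greenlees \cite{DG}, applied to cochains in \cite{DGI}; see also \cite[Section 7]{Ma}. Booth, Goodbody and Opper \cite{BGO} relate finite dimensional modules over cochains to a derived completion of the chains on the loop space. Our use of nilpotent towers follows Bousfield and Kan \cite{BK} and Dwyer \cite{Dw}, and linear goodness is modelled on the finiteness criterion of Bieri and Eckmann \cite{BE}. The link between reflexivity and linear compactness has a classical precedent in \cite{Mu}.

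\paragraph*{Organisation.}
Section \ref{S:prelim} describes the two adjunctions and recalls the facts about modules that we need. Section \ref{S:general} characterises the reflexive objects over any connected base. Section \ref{S:good} introduces linearly good spaces and contains the proof of the main theorem. Section \ref{S:nil} treats nilpotent bases, and Section \ref{S:dictionary} collects the resulting correspondences in a dictionary.

\paragraph*{Notation and conventions.}
\begin{itemize}
\item $X$ is a connected simplicial set with base point $x$ and fundamental group $\pi$. We write $\fA(X)$ for its cdga of polynomial forms and $A=\Lambda V\to\fA(X)$ for a minimal Sullivan model. Thus $A^0=\Q$.
\item All spectra, homology groups and $\pi$-modules are rational. We work with the stable $\infty$-categories $\Sp_X=\mathrm{Fun}(X,\D(\Q))$ and $\D(A)$. Limits, colimits, $\otimes_A$ and $\Hom_A$ are derived, and $[-,-]$ denotes homotopy classes of maps. The linear dual is $(-)^\vee$, and $\pi_iC=H^{-i}C$ for a complex $C$.
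\item For an $X$-spectrum $P$, we write $\pi_iP$ for the $\pi$-module $\pi_iP_x$, and $H_i(X;P)=\pi_iX_!P$ where $X_!P=\colim_yP_y$. The fibrewise smash product is $\otimes$, with unit $\one$. We regard $\pi$-modules as $X$-spectra concentrated in degree zero.
\item A graded vector space is of \emph{finite type} if it is degreewise finite dimensional. A spectrum $P$ is \emph{nilpotent}, \emph{bounded below} or \emph{of finite type} if $\pi_*P$ is so, nilpotence being required in each degree. It is \emph{finite nilpotent} if it is nilpotent and $\bigoplus_i\pi_iP$ is finite dimensional.
\item Bounds on modules refer to cohomological degree. We write $\D^{\geq m}$ and $\D^{\leq m}$ for the modules with cohomology only in degrees $\geq m$ and $\leq m$.
\end{itemize}

\section{Parametrised spectra and differential graded modules}\label{S:prelim}
In this section we put the adjunction \eqref{eqn:adj} in a form suited to calculation and establish its basic properties.

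\subsection{Chains and cochains}
The functor $\fA$ takes homotopy colimits of spaces to homotopy limits of cdgas. Restriction to the points of $X$ therefore gives a local system of $A$-algebras $y\mapsto\Q_y$, each with underlying algebra $\Q$, and $\fA(Y)\simeq\lim_{y\in Y}\Q_y$ for every space $Y$ over $X$. We abbreviate $\Q_x$ to $\Q$. The fibre $P_y$ of an $X$-spectrum is an $A$-module through $\Q_y$, and we define
\[
\fC P=\colim_{y\in X}P_y\in\D(A),\qquad (\fG N)_y=\Hom_A(\Q_y,N).
\]
The underlying complex of $\fC P$ is $X_!P$. Restriction of scalars is left adjoint to coinduction, so $\fC$ is left adjoint to $\fG$. Composing with linear duality gives the adjunction \eqref{eqn:adj}:
\[
\fM P=(\fC P)^\vee,\qquad \fP M=\fG(M^\vee),\qquad (\fP M)_y\simeq(\Q_y\otimes_AM)^\vee\simeq\Hom_A(M,\Q_y).
\]
Its unit and counit are the composites
\begin{equation}\label{eqn:units}
P\longrightarrow\fG\fC P\longrightarrow\fG\big((\fC P)^{\vee\vee}\big),\qquad
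M\longrightarrow M^{\vee\vee}\longrightarrow\big(\fC\fG(M^\vee)\big)^\vee.
\end{equation}
The reflexive objects on either side form a thick subcategory. By the triangle identities, $\fM$ and $\fP$ are inverse equivalences between these subcategories.

\begin{remark}
When $X$ is the spatial realisation of a cdga $A$ as in \cite[Theorem 4.20]{BM2}, these are the derived functors used there. Indeed, both left adjoints send the fibrewise suspension spectrum $\Sigma^\infty_{X+}Y$ to $\fA(Y)$, naturally in $Y\to X$ \cite[Example 3.26 and Lemma 4.4]{BM2}. The two right adjoints thus agree after taking fibrewise infinite loop spaces. Being exact, they agree \cite[Corollary 1.4.2.23]{HA}.
\end{remark}

\begin{lemma}\label{lem:formulas}
Let $P$ be an $X$-spectrum and let $M$ and $N$ be $A$-modules.
\begin{enumerate}[label=(\alph*)]
\item If $N$ is perfect, then $\Hom_A(N,\fC P)\simeq X_!(\fP N\otimes P)$. This complex has dual $N\otimes_A\fM P$.
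\item For a finite complex $K$ over $X$ we have $\colim_{y\in K}(\fG N)_y\simeq\Hom_A(\fA(K),N)$. In particular, $H_i(K;\fP M)\cong H^i(\fA(K)\otimes_AM)^\vee$.
\item $\fC\fG N\simeq\colim_K\Hom_A(\fA(K),N)$, where $K$ runs over the finite subcomplexes of $X$ containing $x$. The counit $\fC\fG N\to N$ is induced by the maps $A\to\fA(K)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For perfect $N$, the functor $\Hom_A(N,-)$ preserves colimits and $\Hom_A(N,P_y)\simeq(\Q_y\otimes_AN)^\vee\otimes P_y$. Together with the dualisability of $N$, this gives (a). The exact functor $\Hom_A(-,N)$ turns the finite limit $\fA(K)=\lim_{y\in K}\Q_y$ into a colimit, which gives (b). Part (c) follows because $X$ is the filtered colimit of the $K$, and the counit is induced on the fibre at $y$ by $A\to\Q_y$.
\end{proof}

\subsection{Cell modules}
By a \emph{cell module} we mean a semifree $A$-module, and we call its generators \emph{cells}. A cell module is the filtered union of its finite cell submodules, which are perfect. The following facts are well known; compare \cite{KN}. We include the proof because we shall need the construction in it.

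\begin{lemma}\label{lem:cells}
Let $M\in\D^{\geq m}$ and $N\in\D^{\leq n}$.
\begin{enumerate}[label=(\alph*)]
\item $M$ has a cell model with cells in degrees $\geq m$, and $H^m(M)\to H^m(\Q\otimes_AM)$ is injective.
\item $\Hom_A(M,N)$ has cohomology only in degrees $\leq n-m$.
\item A module with cohomology in a single degree is a sum of shifts of $\Q$. The modules with finite dimensional total cohomology form the thick subcategory $\mathcal F$ generated by $\Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a map $A\otimes H^m(M)[-m]\to M$ inducing the identity on $H^m$, and let $M'$ be its cone. Then $M'\in\D^{\geq m}$, and $H^m(M)\to H^m(M')$ is zero. Repeating this step countably often and passing to the colimit gives a cone in $\D^{\geq m+1}$. Continuing in degrees $m+1,m+2,\dots$ produces the cell model. It follows that $\Q\otimes_A-$ preserves lower bounds. In particular $H^{m-1}(\Q\otimes_AM')=0$, which gives the injectivity in (a).

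For a differential graded module $L$, let $\sigma_{\leq n}L$ be its quotient by the sum of $L^{>n}$ and a complement to the cocycles in $L^n$. This is an $A$-module because $A^0=\Q$. It has the cohomology of $L$ in degrees $\leq n$ and vanishes above degree $n$. Replacing $N$ by $\sigma_{\leq n}N$, we see that (b) follows from (a). If $L$ has cohomology only in degree $n$, then truncating the cell model from (a) gives a module concentrated in degree $n$, on which $A$ acts through $\Q$. The last claim in (c) follows by induction, using the truncations.
\end{proof}

Thus $\fM$ sends $m$-connective spectra into $\D^{\geq m}$, and $\fP$ sends $\D^{\geq m}$ to $m$-connective spectra. Similarly, $\fC$ and $\fG$ exchange bounded below spectra and bounded above modules.

We also use Sullivan's acyclic closure \cite[Chapter 3]{FHT}. For a minimal Sullivan algebra $\Lambda W$, this is a cell model $\Lambda W\otimes\Lambda\overline W$ of $\Q$, where $\overline W^j=W^{j+1}$, and
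\begin{equation}\label{eqn:closure}
H^*(\Q\otimes_{\Lambda W}\Q)\cong\Lambda\overline W.
\end{equation}
If $W=W^1$, then all of its cells have degree zero.

\begin{lemma}\label{lem:nil}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item $\fM$ and $\fP$ restrict to inverse equivalences between finite nilpotent spectra and perfect modules.
\item If $M$ is a filtered colimit of perfect modules $L_\beta$, then $\pi_i\fP M=\lim_\beta\pi_i\fP L_\beta$. Hence $\fP M$ has pro-nilpotent homotopy groups for every $M$.
\item Every $\fG N$ is local. So is every bounded below spectrum whose homotopy groups are nilpotent or pro-nilpotent.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\fM\one\simeq A$, and the unit at $\one$ sends $1$ to the augmentation, which generates $\Hom_A(A,\Q)$. So $\one$ and $A$ are reflexive. The thick subcategories they generate are those in (a). Part (b) follows from $\pi_i\fP M=H^i(\Q\otimes_AM)^\vee$.

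The spectra $\fG N$ and the constant $X$-spectra are local by adjunction. Local spectra are closed under shifts, extensions and limits, so nilpotent $\pi$-modules are local. Pro-nilpotent modules are then local too, because inverse limits of finite dimensional vector spaces are exact. Finally, a spectrum is the limit of its Postnikov sections.
\end{proof}

\section{Reflexive objects over an arbitrary base}\label{S:general}
No assumption is made on the connected space $X$ in this section. We compute the unit and counit of \eqref{eqn:adj} as limits of double duals, which reduces reflexivity to linear algebra.

\subsection{Compact presentations}
\begin{definition}
Let $\{E_\alpha\}$ be a cofiltered system of vector spaces, and let $U\to E_\alpha$ be compatible maps with images $U_\alpha$. We call the system a \emph{compact presentation} of $U$ if:
\begin{enumerate}[label=(C\arabic*)]
\item each $U_\alpha$ is finite dimensional and $U\to\lim U_\alpha$ is bijective; and
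\item each linear form on $E_\alpha$ that vanishes on $U_\alpha$ also vanishes on the image of some $E_\beta$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:linear}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item $\{E_\alpha\}$ is a compact presentation of $U$ if and only if $U\to\lim E_\alpha^{\vee\vee}$ is bijective.
\item A tower $\{Z_n\}$ with $\colim Z_n^\vee=0$ is pro-zero.
\item A tower $\{E_n\}$ is a compact presentation of $U$ if and only if $U\cong\lim E_n$ and, for each $n$, the map $E_m\to E_n$ has finite rank for large $m$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $T=\colim E_\alpha^\vee$, so that $T^\vee=\lim E_\alpha^{\vee\vee}$. There is an exact sequence
\[
0\longrightarrow\colim\,(E_\alpha/U_\alpha)^\vee\longrightarrow T\longrightarrow\colim U_\alpha^\vee\longrightarrow0 .
\]
Condition (C2) says that the first term is zero. That term pairs trivially with $U$, so (C2) holds if $U\to T^\vee$ is surjective. Assume (C2). Then $T^\vee=\lim U_\alpha^{\vee\vee}$, and this space surjects onto each $U_\alpha^{\vee\vee}$ because $U_\alpha^\vee\to T$ is injective. Surjectivity of $U\to T^\vee$ therefore forces $U_\alpha=U_\alpha^{\vee\vee}$, that is, $\dim U_\alpha<\infty$. This proves (a).

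For (b), suppose that the images $Y_m$ of $Z_m\to Z_n$ are all non-zero for some $n$. If this decreasing chain stabilises, some linear form is non-zero on every $Y_m$. Otherwise choose $y_m\in Y_m\setminus Y_{m+1}$ for infinitely many $m$. These vectors are linearly independent, so some linear form takes the value $1$ on all of them. In either case $\colim Z_n^\vee\neq0$.

If a tower is a compact presentation, then $\{E_n/U_n\}$ is pro-zero by (b), and the conditions in (c) follow. Conversely, those conditions make the tower Mittag-Leffler, with finite dimensional stable images equal to the $U_n$.
\end{proof}

Choose a cell model of $\Q$ with cells in degrees $\geq0$, starting from the augmentation $A\to\Q$. Let $N_\alpha$ run over its finite cell submodules and put $F_\alpha=\fP N_\alpha$. These spectra are connective and finite nilpotent, and the maps $N_\alpha\to\Q$ define compatible classes $e_\alpha\in\pi_0F_\alpha$. For any finite nilpotent $F$, Lemma \ref{lem:nil} gives
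\begin{equation}\label{eqn:corep}
\colim_\alpha\,[F_\alpha,F]\cong\colim_\alpha\,[\fM F,N_\alpha]\cong[\fM F,\Q]\cong\pi_0F.
\end{equation}
So $\{F_\alpha\}$ has a purely topological meaning: it is the pro-nilpotent completion of the fibrewise suspension spectrum of the path fibration.

If $X$ has finite Betti numbers, the construction of Lemma \ref{lem:cells} uses only countably many cells. In that case we replace the $N_\alpha$ by a cofinal sequence $A=N_0\subset N_1\subset\dotsb$, with corresponding tower $\{F_n\}$.

\begin{theorem}\label{thm:criterion}
Let $X$ be any connected space.
\begin{enumerate}[label=(\arabic*)]
\item An $X$-spectrum $P$ is reflexive if and only if, for each $i$, the maps
\[
\pi_iP\longrightarrow H_i(X;F_\alpha\otimes P),\qquad p\longmapsto e_\alpha\otimes p,
\]
form a compact presentation of $\pi_iP$.
\item An $A$-module $M$ is reflexive if and only if, for each $i$, the maps $H^i(M)\to H^i(\fA(K)\otimes_AM)$ form a compact presentation of $H^i(M)$. Here $K$ runs over the finite subcomplexes of $X$ containing $x$.
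\end{enumerate}
\end{theorem}
\begin{proof}
Since $\Q\otimes_A\fM P=\colim N_\alpha\otimes_A\fM P$, Lemma \ref{lem:formulas}(a) gives
\begin{equation}\label{eqn:unit}
\pi_i\fP\fM P\cong\lim_\alpha H_i(X;F_\alpha\otimes P)^{\vee\vee}.
\end{equation}
The unit $P_x\to\Hom_A(\Q,\fC P)$ is adjoint to the inclusion $P_x\to\fC P$. Its restriction to $N_\alpha$ is therefore $p\mapsto e_\alpha\otimes p$. Likewise, Lemma \ref{lem:formulas}(c) identifies the counit with the evident map
\[
H^i(M)\longrightarrow H^i(\fM\fP M)\cong\lim_KH^i(\fA(K)\otimes_AM)^{\vee\vee}.
\]
Both statements now follow from Lemma \ref{lem:linear}(a).
\end{proof}

\subsection{Bounded below objects}
The systems in Theorem \ref{thm:criterion} may be uncountable. For bounded below objects, however, reflexivity forces countability.

\begin{lemma}\label{lem:countable}
If $M$ is reflexive, then $H^i(M)\to H^i(\Q\otimes_AM)$ has finite rank for all $i$. If $M$ is also bounded below, then it has a cell model with countably many cells.
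\end{lemma}
\begin{proof}
The first claim is (C1) for $K=\{x\}$. For the second, run the construction of Lemma \ref{lem:cells}(a). It has countably many steps, so it suffices to show that each step adds countably many cells.

Suppose that the cell module $L\to M$ built so far has countably many cells, and that its cone $M'$ lies in $\D^{\geq m}$. Write $L$ as the union of a sequence of finite cell modules $L_j$. Then $M'$ is the colimit of the cones of $L_j\to M$, each of which is reflexive. By the first claim, the map $H^m(M')\to H^m(\Q\otimes_AM')$ is a sequential colimit of maps of finite rank. It is injective by Lemma \ref{lem:cells}(a), so $H^m(M')$ has countable dimension, as required.
\end{proof}

\begin{theorem}\label{thm:tower}
Let $X$ be any connected space. A bounded below $X$-spectrum $P$ is reflexive if and only if it is the limit of a tower $\{G_j\}$ of finite nilpotent spectra for which $H_i(X;P)\to\{H_i(X;G_j)\}$ is a pro-isomorphism for every $i$.
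\end{theorem}
\begin{proof}
Given such a tower, $\fM P\simeq\colim\fM G_j$. Hence $\fP\fM P\simeq\lim\fP\fM G_j\simeq\lim G_j\simeq P$, compatibly with the unit.

Conversely, let $P$ be reflexive. By Lemma \ref{lem:countable}, $\fM P$ is the colimit of a sequence of perfect modules $L_j$. Put $G_j=\fP L_j$. Then $P\simeq\lim G_j$, and $\colim H_i(X;G_j)^\vee\to H_i(X;P)^\vee$ is bijective. Lemma \ref{lem:linear}(b) shows that the kernels and cokernels of $H_i(X;P)\to H_i(X;G_j)$ form pro-zero towers.
\end{proof}

\begin{corollary}\label{cor:fht}
Over any connected space, $\fM$ and $\fP$ restrict to inverse equivalences between nilpotent bounded below spectra of finite type and modules of finite homotopical type. If $X$ is simply connected, these are the only bounded below reflexive objects.
\end{corollary}
\begin{proof}
For such a spectrum $P$, the Postnikov tower satisfies the condition of Theorem \ref{thm:tower}. The generators of the minimal model of $\fM P$ span $H^*(\Q\otimes_A\fM P)$, whose dual is $\pi_*P$. So $\fM P$ is of finite homotopical type.

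Conversely, let $M$ be of finite homotopical type. The generators of degree $\leq n$ in its minimal model span a perfect submodule with quotient in $\D^{\geq n+1}$. As $\fM\fP$ preserves lower bounds, the cone of the counit at $M$ lies in $\D^{\geq n}$ for every $n$. Hence $M$ is reflexive. The spectrum $\fP M$ is bounded below and of finite type, and it is nilpotent by Lemma \ref{lem:nil}(b).

Finally, let $X$ be simply connected and let $P$ be reflexive and $m$-connective. Lemmas \ref{lem:cells}(a) and \ref{lem:countable} show that $H^m(\fM P)=(\pi_mP)^\vee$ is finite dimensional. So $\Sigma^m\pi_mP$ is reflexive, hence so is the connective cover $P_{\geq m+1}$, and we conclude by induction.
\end{proof}

\section{Linearly good spaces}\label{S:good}
We now identify the base spaces over which reflexivity can be read off from Betti numbers.

\begin{definition}
A connected space $X$ is \emph{linearly good} if $H_i(X;\lim W_n)\to\lim H_i(X;W_n)$ is bijective for every $i$ and every tower $\{W_n\}$ of finite dimensional nilpotent $\pi$-modules.
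\end{definition}

Taking $W_n=\Q^n$ with trivial action shows that a linearly good space has finite Betti numbers.

\begin{proposition}\label{prop:examples}
Connected complexes with finite skeleta are linearly good, and so are nilpotent spaces with finite Betti numbers.
\end{proposition}
\begin{proof}
For a complex with finite skeleta, cellular chains commute with limits of coefficients, and limits of finite dimensional spaces are exact.

Let $X$ be nilpotent with finite Betti numbers. Homology in a given degree depends only on a Postnikov section. We may thus assume that $X$ is built from a point by finitely many principal fibrations with fibres $K(\Gamma,r)$, where $r\geq1$ and $\Gamma$ is abelian of finite rank \cite{BK,BG}. We claim that every map from a finite complex $K$ to $X$ factors, up to homotopy, through a rational homology equivalence $X'\to X$ where $X'$ has finite skeleta.

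By induction, let $X\to Y$ be the principal fibration classified by $Y\to K(\Gamma,r+1)$, and let $K\to Y'\to Y$ be such a factorisation for $Y$. Since $Y'$ has finite skeleta, the classifying map on $Y'$ factors through $K(\Gamma_0,r+1)$ for a finitely generated subgroup $\Gamma_0\subset\Gamma$, which we may take to have full rank. The homotopy pullback $Y'\times_YX$ is the filtered homotopy colimit of the principal $K(\Gamma',r)$-fibrations over $Y'$ associated with the finitely generated subgroups $\Gamma'\supset\Gamma_0$. So $K$ factors through one of their total spaces $X'$. This space has finite skeleta because its base and fibre do, and $X'\to X$ is a rational homology equivalence by the Serre spectral sequence. The claim is proved.

A rational homology equivalence is also a homology equivalence with nilpotent coefficients. For any such $X'$, the composite
\[
H_i(X';\lim W_n)\longrightarrow H_i(X;\lim W_n)\longrightarrow\lim H_i(X;W_n)
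\]
is therefore bijective. Every class in the middle group is carried by a finite complex, so it comes from some $X'$. Hence the second map is bijective.
\end{proof}

\begin{theorem}\label{thm:good}
For a connected space $X$, the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $X$ is linearly good.
\item The $A$-module $\Q$ is reflexive.
\item $\fC$ and $\fG$ restrict to inverse equivalences between the bounded below local $X$-spectra and all bounded above $A$-modules.
\item $\fM$ and $\fP$ restrict to inverse equivalences between the bounded below $X$-spectra with pro-nilpotent homotopy groups and finite Betti numbers, and all bounded below $A$-modules with cohomology of finite type.
\end{enumerate}
When these conditions hold, every bounded below reflexive object is among those in (iv).
\end{theorem}
\begin{proof}
We shall use that, by \eqref{eqn:units}, a module $M$ with cohomology of finite type is reflexive exactly when $\fC\fG(M^\vee)\to M^\vee$ is an equivalence. Clearly (iv) implies (ii).

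\paragraph{(i) implies (ii):}
The Betti numbers of $X$ are finite, so $\fP\Q$ is the limit of the tower $\{F_n\}$, and $\pi_q\fP\Q=\lim\pi_qF_n$. We claim that
\[
H_i\big(X;(\fP\Q)_{\leq q}\big)\longrightarrow\lim_nH_i\big(X;(F_n)_{\leq q}\big)
\]
is bijective for every Postnikov section. All the spectra are connective, so we may argue by induction on $q$. The groups in the limit on the right are finite dimensional, so their long exact sequences remain exact in the limit. The inductive step now follows from linear goodness, applied to $\{\pi_qF_n\}$, and the five lemma. Taking $q\geq i$ gives
\[
H_i(X;\fP\Q)\cong\lim H_i(X;F_n)\cong\lim H^i(N_n)^\vee\cong H^i(\Q)^\vee.
\]
By naturality this isomorphism is induced by the counit $\fC\fG(\Q^\vee)\to\Q^\vee$. So $\Q$ is reflexive.

\paragraph{(ii) implies (iii):}
By Lemma \ref{lem:countable}, $H^*(\Q\otimes_A\Q)$ has countable dimension. By \eqref{eqn:closure} the same is true of $V$, and hence of $H^*(X)$. The dual of an infinite dimensional vector space has uncountable dimension, so $X$ has finite Betti numbers. The quotients $A_n=\sigma_{\leq n}A$ therefore form a tower in $\mathcal F$.

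For a module $N$, consider the maps
\[
\colim_K\,[\fA(K),N]\longrightarrow[A,N]\longleftarrow\colim_n\,[A_n,N].
\]
The left map is $H^0$ of the counit $\fC\fG N\to N$. This counit is an equivalence for $N=\Q$, hence for every $N\in\mathcal F$. The fibre of $A\to A_n$ lies in $\D^{\geq n+1}$, so by Lemma \ref{lem:cells}(b) the right map is bijective for every bounded above $N$.

Thus $\{\fA(K)\}$ and $\{A_n\}$ are pro-objects of the homotopy category of $\mathcal F$ that corepresent the same functor. By the Yoneda lemma there is an isomorphism of pro-objects
\begin{equation}\label{eqn:proiso}
\{\fA(K)\}_K\cong\{A_n\}_n
\end{equation}
compatible with the maps from $A$. The two colimits above are then isomorphic for \emph{every} module $N$. It follows that $\fC\fG N\to N$ is an equivalence whenever $N$ is bounded above.

For such $N$, the spectrum $\fG N$ is bounded below and local. If $P$ is bounded below and local, the triangle identity shows that $P\to\fG\fC P$ is a homology equivalence. Its cofibre is local and has trivial homology, so it is zero. This proves (iii).

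\paragraph{(iii) implies (iv):}
If $M$ is bounded below, then $M^\vee$ is bounded above, and \eqref{eqn:units} identifies the counit with $M\to M^{\vee\vee}$. So $M$ is reflexive if and only if its cohomology is of finite type. In that case $\fP M$ is bounded below, has pro-nilpotent homotopy groups, and has finite dimensional homology groups $H^i(M)^\vee$. Every bounded below reflexive spectrum is of this form.

Conversely, let $P$ be bounded below, with pro-nilpotent homotopy groups and finite Betti numbers. It is local by Lemma \ref{lem:nil}(c), and $\fC P\simeq(\fC P)^{\vee\vee}$. Both maps in the unit \eqref{eqn:units} are therefore equivalences. This proves (iv) and the last assertion of the theorem.

\paragraph{(iii) implies (i):}
We have seen that (iii) implies (ii), and that (ii) forces finite Betti numbers. Given a tower $\{W_n\}$, put $N=\lim\fC W_n$. Then $\pi_iN=\lim H_i(X;W_n)$, so $N$ is bounded above. Moreover $\fG N\simeq\lim\fG\fC W_n\simeq\lim W_n$. The equivalence $\fC\fG N\to N$ is the required isomorphism on homology.
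\end{proof}

The isomorphism \eqref{eqn:proiso} also makes Theorem \ref{thm:criterion}(2) purely algebraic.

\begin{corollary}\label{cor:algebraic}
Let $X$ be linearly good. An arbitrary module $M$ is reflexive if and only if, for each $i$, the tower $\{H^i(A_n\otimes_AM)\}$ has limit $H^i(M)$ and is pro-isomorphic to a tower of finite dimensional spaces.
\end{corollary}
\begin{proof}
Combine \eqref{eqn:proiso} with Theorem \ref{thm:criterion} and Lemma \ref{lem:linear}.
\end{proof}

\begin{corollary}\label{cor:finite}
Every module with cohomology of finite type is reflexive if and only if $X$ is linearly good and $\bigoplus_iH^i(X)$ is finite dimensional. In that case these are all the reflexive modules, and the reflexive spectra are the local ones with finite Betti numbers.
\end{corollary}
\begin{proof}
Under the stated conditions $A_n\simeq A$ for large $n$. By \eqref{eqn:proiso}, $\fC\fG N\to N$ is then an equivalence for every $N$, and the arguments for (iii) and (iv) above apply without bounds.

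Conversely, suppose that all such modules are reflexive. Then $\Q$ is reflexive, so $X$ is linearly good and $H^*(A)$ is of finite type. Hence $A^\vee$ is reflexive, which means that $\fC\fG A\to A$ is an equivalence. By Lemma \ref{lem:formulas}(c), the identity of $A$ factors through some $\fA(K)$. So $H^*(A)$ is finite dimensional.
\end{proof}

\begin{example}
Linear goodness does not follow from finite Betti numbers, and it is not determined by the Sullivan model. Take a self-map of $S^1\vee S^2$ that is the identity on $S^1$ and multiplication by $t-1$ on $\pi_2\cong\mathbb Z[t^{\pm1}]$. Its mapping telescope $X$ has the fundamental group, homology and Sullivan model of a circle. For any $\pi$-module $W$ we have $H_2(X;W)=W[(t-1)^{-1}]$. This is zero for $W_n=\Q[t]/(t-1)^n$ but non-zero for $\lim W_n$. So $X$ is not linearly good, although $S^1$ is.
\end{example}

\section{Nilpotent base spaces}\label{S:nil}
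Throughout this section $X$ is nilpotent with finite Betti numbers. We use the following standard facts \cite{BG,FHT}. The graded space $V$ is of finite type, with $V^n\cong\Hom(\pi_nX,\Q)$ for $n\geq2$. The group $\pi$ has finite Hirsch length $h$. The quotient map
\[
A\longrightarrow\wt A=\Lambda V^{\geq2}\simeq A\otimes_{\Lambda V^1}\Q
\]
models the universal covering $\wt X\to X$.

The acyclic closure of $\Lambda V^1$ expresses the $A$-module $\wt A$ as the colimit of a sequence of finite cell modules $D_r$ with all cells in degree zero. In particular, the cohomology of $\Q\otimes_A\wt A$ is concentrated in degree zero.

\subsection{The completed group algebra}
Let $\Qpi=\lim\Q\pi/I^n$, where $I$ is the augmentation ideal. By Quillen's theorem \cite{Qu}, its associated graded ring is the enveloping algebra of a finite dimensional Lie algebra, so $\Qpi$ is Noetherian. We say that a $\pi$-module is \emph{finitely generated over $\Qpi$} if it underlies a finitely generated $\Qpi$-module.

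\begin{theorem}\label{thm:iwasawa}
A bounded below $X$-spectrum is reflexive if and only if its homotopy groups are finitely generated over $\Qpi$. These spectra are therefore dual to all bounded below $A$-modules with cohomology of finite type.
\end{theorem}
\begin{proof}
We first show that $\fP\wt A\simeq\Qpi$. The $F_n$ are connective, so \eqref{eqn:corep} says that $\{\pi_0F_n\}$ corepresents the forgetful functor on finite dimensional nilpotent $\pi$-modules. The tower $\{\Q\pi/I^n\}$ does so too, whence $\pi_0\fP\Q\cong\Qpi$. The fibre of $\wt A\to\Q$ lies in $\D^{\geq2}$, so $\pi_0\fP\wt A\cong\pi_0\fP\Q$, and $\fP\wt A$ has no other homotopy groups. Since $\wt A$ is of finite type, Theorem \ref{thm:good} now shows that each $H_i(X;\Qpi)$ is finite dimensional.

Let $W$ be finitely generated over $\Qpi$. It has a resolution by finitely generated free $\Qpi$-modules, so each $H_i(X;W)$ is finite dimensional. It is also pro-nilpotent: a finite presentation and the exactness of limits of finite dimensional spaces give $W=\lim\,(\Q\pi/I^n)\otimes_{\Qpi}W$. A bounded below spectrum with such homotopy groups has finite Betti numbers, so it is reflexive by Theorem \ref{thm:good}.

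Conversely, let $P$ be reflexive and $m$-connective, and put $W=\pi_mP$. Then $W=\lim W_\beta$ for finite dimensional nilpotent quotients $W_\beta$, so $\Qpi$ acts on $W$. The space of coinvariants $W_\pi=H_m(X;P)$ is finite dimensional. Choose $w_1,\dots,w_r\in W$ whose classes span it. By nilpotence these elements generate every $W_\beta$. The resulting map $\Qpi^r\to W$ is a continuous map of linearly compact spaces with dense image, so it is surjective. By the previous paragraph $\Sigma^mW$ is reflexive. Hence so is $P_{\geq m+1}$, and we conclude by induction.
\end{proof}

\subsection{Removing the lower bound}
\begin{theorem}\label{thm:unbounded}
The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $\bigoplus_{n\geq2}\pi_n(X)\otimes\Q$ is finite dimensional and concentrated in even degrees.
\item Every $X$-spectrum whose homotopy groups are finitely generated over $\Qpi$ is reflexive.
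\item Every nilpotent $X$-spectrum of finite type is reflexive.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (ii) implies (iii). We show that (i) implies (ii), and then construct a counterexample to (iii) for each of the two ways in which (i) can fail. Put $\wt N_n=\wt A\otimes_AN_n$, and omit pullbacks to $\wt X$ from the notation.

\paragraph{(i) implies (ii):}
Here $\wt A$ is a polynomial algebra on finitely many even generators, with zero differential. The Koszul complex shows that $\Q$ is a perfect $\wt A$-module. Let $\wt\fC$ and $\wt\fG$ be the functors for $\wt X$. Their composite $\wt\fG\wt\fC$ now preserves colimits. The unit is an equivalence on bounded below spectra by Theorem \ref{thm:good}, hence on all spectra, since each is the colimit of its connective covers. Thus
\begin{equation}\label{eqn:koszul}
\Hom_{\wt A}(\Q,\wt\fC P)\simeq P_x\qquad\text{for every $X$-spectrum $P$.}
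\end{equation}

We claim that if $\pi_qP=0$ for $q>m$, then $\pi_i\fP\fM P=0$ for $i>m+h$. The pullback of $F_n$ to $\wt X$ corresponds to $\wt N_n$, so Lemma \ref{lem:formulas}(a) gives
\[
H_q(\wt X;F_n\otimes P)\cong\pi_q\Hom_{\wt A}(\wt N_n,\wt\fC P).
\]
The colimit of the $\wt N_n$ is $\wt A\otimes_A\Q$, which is a sum of copies of $\Q$ by Lemma \ref{lem:cells}(c). Both $\wt N_n$ and $\Q$ are perfect over $\wt A$. So for each $n$, some map $\wt N_n\to\wt N_{n'}$ factors through a finite sum of copies of $\Q$. By \eqref{eqn:koszul}, the map $H_q(\wt X;F_{n'}\otimes P)\to H_q(\wt X;F_n\otimes P)$ is then zero for all $q>m$.

The group $\pi$ has rational homological dimension $h$ \cite{St}. The spectral sequence
\[
H_s\big(\pi;H_q(\wt X;F_n\otimes P)\big)\Longrightarrow H_{s+q}(X;F_n\otimes P)
\]
is therefore confined to $0\leq s\leq h$, and it converges with a filtration of length $h+1$. In total degree $i>m+h$, each of the transition maps just found is zero on the second page and so lowers the filtration. A composite of $h+1$ of them vanishes on $H_i$. The claim follows from \eqref{eqn:unit}.

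Now let $P$ be as in (ii). For each $m$, the spectrum $P_{\geq m+1}$ is reflexive by Theorem \ref{thm:iwasawa}. The cofibre of the unit at $P$ is therefore the cofibre of the unit at $P_{\leq m}$. By the claim, it has no homotopy above degree $m+h+1$. As $m$ is arbitrary, it is zero.

\paragraph{An odd generator:}
Suppose that $V^n\neq0$ for some odd $n\geq3$, and take the least such $n$. Put $A''=\Lambda V^{<n}$. Since $A$ is a minimal Sullivan algebra, there is a non-zero $v\in V^n$ with $dv\in A''$. Put $A'=A''\otimes\Lambda v\subset A$.

Choose a map from a finite wedge of circles to $X$ that is an isomorphism on $H^1$. The minimal model of such a wedge is generated in degree one. As $A'$ is finitely generated, it maps into a Sullivan subalgebra $B$ of that model with finitely many generators, all of degree one. The map $\Lambda V^1\to B$ is injective on $H^1$. It is thus dual to a map of finite dimensional nilpotent Lie algebras that is surjective on abelianisations, and hence surjective. Consequently $\Q\otimes_{\Lambda V^1}B$ is modelled by the Chevalley--Eilenberg algebra of the kernel, which is finite dimensional. Now $A''/(V^1)$ is polynomial on finitely many even generators, so $\Q$ is perfect over it. It follows that
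\begin{equation}\label{eqn:fd}
\Q\otimes_{A''}B\simeq\Q\otimes_{A''/(V^1)}\big(\Q\otimes_{\Lambda V^1}B\big)
\end{equation}
has finite dimensional total cohomology.

Consider the connective spectrum $Q=\fP(A\otimes_{A'}B)$, for which $\pi_*Q=H^*(\Q\otimes_{A'}B)^\vee$. It is not bounded above. Indeed, the acyclic closure of $B$ expresses $\Q$ as a filtered colimit of iterated extensions of copies of $B$. An upper bound for the cohomology of $\Q\otimes_{A'}B$ would therefore also bound that of $\Q\otimes_{A'}\Q$. This is impossible by \eqref{eqn:closure}, since $\overline v$ has even positive degree.

Choose $S^n\to X$ pairing non-trivially with $v$. Then $\fA(S^n)\simeq\Q\otimes_{A''}A'$ as $A'$-modules. By Lemma \ref{lem:formulas}(b) and \eqref{eqn:fd}, the total homology $H_*(S^n;Q)$ is finite dimensional. For any $X$-spectrum $Z$ we have the natural Wang sequence
\[
\dotsb\longrightarrow\pi_{i-n+1}Z\xrightarrow{\;u\;}\pi_iZ\longrightarrow H_i(S^n;Z)\longrightarrow\pi_{i-n}Z\longrightarrow\dotsb.
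\]
For $Z=Q$, it shows by induction that $Q$ is of finite type, and it shows that $u$ is bijective in high degrees. Since $Q$ is not bounded above, there is a class $q\in\pi_jQ$ with $u^rq\neq0$ for all $r$. Also, $Q$ is nilpotent by Lemma \ref{lem:nil}(b).

The fibrewise dual $P=Q^\vee$ is nilpotent and of finite type. Suppose that it is reflexive, and write $\fM P$ as a filtered colimit of perfect modules $L_\beta$. The finite dimensional space $\pi_{-j}P=\lim\pi_{-j}\fP L_\beta$ injects into some $\pi_{-j}\fP L_\beta$. Dualising, we find that $q$ lies in the image of a map $(\fP L_\beta)^\vee\to Q$. The source is finite nilpotent, so $u$ acts nilpotently on its homotopy. This is a contradiction.

\paragraph{Infinitely many even generators:}
In the remaining case $\wt A$ is polynomial on infinitely many even generators, whose degrees tend to infinity. Fix $j$. The cell of $N_0=A$ gives a non-zero class $1\in H^0(\wt N_j)$. The finite cell module $\wt N_j$ is extended from a subalgebra of $\wt A$ on finitely many generators, so $z\cdot1\neq0$ in cohomology for every other generator $z$. We may therefore choose generators $z_j$ of strictly increasing degrees $a_j$ with $z_j\cdot1\neq0$ in $H^{a_j}(\wt N_j)$.

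Since $\wt A=\colim D_r$, the class $z_j$ comes from $H^{a_j}(D_{r_j})$ for some $r_j$. The map $H^{a_j}(D_{r_j})\to H^{a_j}(N_j\otimes_AD_{r_j})$ is then non-zero. The spectrum $W_j=\fP D_{r_j}$ is a finite dimensional nilpotent $\pi$-module, and by Lemma \ref{lem:formulas}(a) the map
\[
H_{a_j}(X;F_j\otimes W_j)\longrightarrow H_{a_j}(X;F_0\otimes W_j)
\]
is non-zero. The spectrum $P=\bigoplus_j\Sigma^{-a_j}W_j$ is nilpotent and of finite type. For every $m$, the map $H_0(X;F_m\otimes P)\to H_0(X;F_0\otimes P)$ is a direct sum of maps indexed by $j$, and those with $j\geq m$ are non-zero. So it has infinite rank. By Theorem \ref{thm:criterion} and Lemma \ref{lem:linear}(c), $P$ is not reflexive.
\end{proof}

\subsection{Removing nilpotence of the spectra}
The functor $\fM$ kills the non-trivial simple local systems, by the next lemma, which adapts a standard vanishing theorem for nilpotent groups \cite{Ro}. The same lemma allows us to recover them from further copies of $A$.

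\begin{lemma}\label{lem:vanish}
If $W$ is a non-trivial finite dimensional simple $\pi$-module, then $H^*(X;W)=0$.
\end{lemma}
\begin{proof}
Let $Z$ be the last term of the upper central series of $\pi$ that acts trivially on $W$. Some central element $z$ of $\pi/Z$ acts non-trivially, so $z-1$ is invertible on $W$ by Schur's lemma. Let $Y$ be the fibre of $X\to K(\pi/Z,1)$. This is a nilpotent fibration, so $\pi/Z$ acts nilpotently on each $H^t(Y)$ \cite[II.4--5]{BK}. Hence $z-1$ is invertible on $H^t(Y)\otimes W$. But $z-1$ induces zero on the cohomology of $\pi/Z$. The second page of the Serre spectral sequence therefore vanishes.
\end{proof}

Let $\rho$ run over the isomorphism classes of finite dimensional simple $\pi$-modules, and let $\Delta_\rho$ be the division algebra $\End_\pi(\rho)$.

\begin{theorem}\label{thm:blocks}
The category of all bounded below $X$-spectra of finite type is equivalent to the opposite of the category of families $(M_\rho)$ with $M_\rho\in\D(A\otimes\Delta_\rho)$ such that:
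\begin{itemize}
\item each $M_\rho$ is of finite homotopical type over $A$; and
\item for each $n$, all but finitely many of the $M_\rho$ lie in $\D^{\geq n}$.
\end{itemize}
The component at the trivial module is the functor $\fM$.
\end{theorem}
\begin{proof}
Let $\mathcal S$ be the category of spectra in the statement. Let $\mathcal S_\rho\subset\mathcal S$ consist of those whose homotopy groups have no composition factor other than $\rho$. Then $\mathcal S_\Q$ consists of the nilpotent ones.

In characteristic zero, tensor products of finite dimensional semisimple representations are semisimple, by a theorem of Chevalley. For $\rho\not\cong\sigma$, the module $\rho^\vee\otimes\sigma$ thus has no trivial composition factor, and $H^*(X;\rho^\vee\otimes\sigma)=0$ by Lemma \ref{lem:vanish}. It follows that the mapping spectrum from any $P\in\mathcal S_\rho$ to any $Q\in\mathcal S_\sigma$ is zero. To see this, write $Q$ as the limit of its Postnikov sections, and note that maps of a given degree into a bounded spectrum depend only on a Postnikov section of $P$.

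The finite sums of objects of the various $\mathcal S_\rho$ therefore form a stable subcategory, which contains every bounded object of $\mathcal S$. The decomposition is functorial and commutes with truncation. Passing to the limit of Postnikov sections gives a natural splitting $P\simeq\bigoplus_\rho P_\rho$ for every $P\in\mathcal S$. For each $n$, all but finitely many $P_\rho$ are $n$-connective, and every such family occurs. The summand $P_\Q$ has $\fM P_\Q\simeq\fM P$, again by Lemma \ref{lem:vanish}.

Fix $\rho$ and put $\Delta=\Delta_\rho$. The functor $Q\mapsto Q\otimes_\Delta\rho$ takes right $\Delta$-module objects of $\mathcal S_\Q$ to $\mathcal S_\rho$. It has the right adjoint $P\mapsto(\rho^\vee\otimes P)_\Q$. Both functors commute with taking homotopy groups and are exact on $\pi$-modules. By filtering the homotopy groups, we may check the unit on the trivial module $\Delta$ and the counit on $\rho$. Both are isomorphisms, because semisimplicity gives $(\rho^\vee\otimes\rho)_\Q=\Delta$. So the adjunction is an equivalence.

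Finally, the $\Q$-linear duality of Corollary \ref{cor:fht} identifies right $\Delta$-module objects of $\mathcal S_\Q$ with left $A\otimes\Delta$-modules of finite homotopical type over $A$. It matches $n$-connective spectra with modules in $\D^{\geq n}$, which gives the second condition.
\end{proof}

\section{An extended rational homotopy theory dictionary}\label{S:dictionary}
Table \ref{table} summarises the equivalences proved above. All of them are contravariant except the one marked otherwise. We finish with two consequences.

\begin{table}[ht]
\caption{The extended dictionary}\label{table}
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{>{\raggedright\arraybackslash}p{0.24\textwidth}||>{\raggedright\arraybackslash}p{0.35\textwidth}|>{\raggedright\arraybackslash}p{0.3\textwidth}}
Base & Topology & Algebra\\\hline\hline
connected & nilpotent, bounded below, finite type & finite homotopical type\\\hline
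linearly good & bounded below, pro-nilpotent homotopy, finite Betti numbers & bounded below, cohomology of finite type\\\cline{2-3}
 & bounded below, local & bounded above (covariant)\\\hline
linearly good, finite dimensional cohomology & local, finite Betti numbers & cohomology of finite type\\\hline
nilpotent, finite Betti numbers & bounded below, homotopy finitely generated over $\Qpi$ & bounded below, cohomology of finite type\\\cline{2-3}
 & bounded below, finite type & families of $A\otimes\Delta_\rho$-modules as in Theorem \ref{thm:blocks}
\end{tabular}
\end{table}

\begin{example}[Arbitrary fibrations]
Let $X$ be linearly good, and let $Y\to X$ be any map from a space with finite Betti numbers. By Theorem \ref{thm:good}, the module $\fA(Y)$ is reflexive and $\Sigma^\infty_{X+}Y\to\fP\fA(Y)$ is a homology equivalence to a local spectrum. For every $X$-spectrum $P$, adjunction identifies the fibrewise stable maps into this localisation:
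\[
\{P,\fP\fA(Y)\}^*_X\cong\Ext^*_A(\fA(Y),\fM P).
\]
For the path fibration over the circle, the localisation is $\Q[t^{\pm1}]\to\Q[\![t-1]\!]$. So the module $\Q$ excluded in \cite[Remark 4.19]{BM2} does take part in the duality, and it corresponds to the local system $\Q[\![t-1]\!]$.
\end{example}

\begin{remark}[Equivariant models]\label{rem:equivariant}
Let $G$ be a discrete group and let $X\to BG$ have connected fibre $Y$. Then $\Sp_X$ is the category of homotopy $G$-fixed points of $\Sp_Y$. When formed with $\fA(Y)$, both adjunctions for $Y$ are natural under self-equivalences of $Y$. They therefore induce adjunctions between $X$-spectra and $G$-equivariant $\fA(Y)$-modules, whose units and counits can be tested over $Y$. Our descriptions of the reflexive objects, and the equivalences of Theorem \ref{thm:good} when $Y$ is linearly good, thus hold equivariantly with all conditions imposed on the restriction to $Y$. This extends the equivalence of Naef and Stoll \cite[Proposition 4.2.7]{NS}.
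\end{remark}

\end{document}
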